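\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{Optimal Pricing is Hard, Even with Fair Coins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Daskalakis, Deckelbaum and
Tzamos~\cite{DDT12}: it is $\#P$-hard to find the revenue-maximizing price of
an item whose value is a sum of independent two-valued attributes, and hence
of the grand bundle for an additive buyer with independent values. The proof
rests on one observation. If we add wide uniform noise and a large constant
to a random subset sum, then the optimal price is that constant plus a
quantile of the subset sum, and the constant selects the quantile. The
resulting instances use no probability other than $1/2$. The same observation
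shows that a single optimal price can encode the answer to any $\#P$ problem.
\end{abstract}

\section{Introduction}

A seller who has one item and one buyer can do no better than to post a
price~\cite{Myerson}. The best price is easy to find when the buyer's value
distribution is listed point by point. Daskalakis, Deckelbaum and
Tzamos~\cite[Theorem~1]{DDT12} proved that finding it is $\#P$-hard when the
value is instead described as a sum of independent attributes, each with two
possible values. In this paper we give a simpler proof of their theorem.

The reduction in~\cite{DDT12} encodes a subset-sum instance in attributes
that are nonzero with exponentially small probability. It examines five
ranges of prices to show that only two prices can be optimal, uses binary
search to find the exact rational probability at which these two tie, and
then extracts subset counts from the digits of a derived number in a large
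base. Later hardness proofs for an additive buyer also build a contest between
two candidates. This is the approach of Chen, Matikas, Paparas and
Yannakakis~\cite{CMPY18} for optimal deterministic mechanisms, and of Liu, Liu
and Wang~\cite{LLW26} for identically distributed items with larger supports.
In the latter work, a large base value makes two grand bundle prices tie, and
rare intermediate values break the tie. Both papers have the harder task of
ruling out mechanisms other than a single posted price.

\smallskip
Our reduction makes the optimal price display the $k$-th smallest subset sum,
for any $k$ we choose. To verify this, we check the sign of the difference
between the revenues of consecutive prices. There are no rare attributes, no
rational threshold to reconstruct, and no digits to decode.

Several ingredients are borrowed. As in~\cite{DDT12}, we start from counting
subset sums and run a binary search on one parameter of the instance.
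Selecting the $k$-th subset sum is a problem of Johnson and
Kashdan~\cite{JK78}, and our last step, from selection to counting, is the one
used by Haase and Kiefer~\cite{HK16}. The revenue difference that we examine
is a discrete form of Myerson's virtual value~\cite{Myerson}, up to a negative
factor. An optimum located at a quantile is familiar from the newsvendor
problem, and Halman et al.~\cite{HKMOS09} tied the $\#P$-hardness of inventory
control to that of evaluating the distribution function of an independent sum.
What we add is the construction that turns a quantile into an optimal price.

The paper~\cite{DDT12} also contains two SQRT-SUM-hardness results for
unit-demand buyers. They are independent of its $\#P$-hardness theorem, and we
do not revisit them.

\section{Preliminaries}

A buyer with a random value $V$ accepts a price $P$ exactly when $V\ge P$, so
the seller's expected revenue is
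$$R(P)\triangleq P\cdot\Pr[V\ge P].$$
A price is \emph{optimal} if it maximizes $R$. If $V$ takes finitely many
positive integer values, then every optimal price is an integer, because
rounding a price up loses no sales.

In the \emph{Grand Bundle Pricing} problem, the input lists finite
distributions of independent item values. The task is to find an optimal price
when $V$ is the sum of these values. All numbers are written in binary, and,
as in~\cite{DDT12}, hardness is with respect to polynomial-time Turing
reductions.

The only outside result that we use is the standard fact that the following
problem is $\#P$-complete, even under parsimonious reductions
(see~\cite[p.~104]{FH09} or~\cite[Proposition~2]{HK16}).

\medskip\noindent
$\#$-SUBSET-SUM: Given positive integers $a_1,\ldots,a_n$ and
$T\le\sum_i a_i$, count the sets $S\subseteq\{1,\ldots,n\}$ with
$\sum_{i\in S}a_i=T$.

\medskip\noindent
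We write $s_1\le s_2\le\cdots\le s_{2^n}$ for the subset sums of a list
$a_1,\ldots,a_n$, sorted and with multiplicity. Thus $s_k\le t$ if and only if
at least $k$ subsets have sum at most $t$.

\section{Complexity of Sums of Fair Attributes}

The following problem was introduced in~\cite{DDT12}.

\begin{definition}[Sum-of-Attributes Pricing, or SoAP]
The input consists of pairs $(u_i,v_i)$ of nonnegative integers and a rational
probability $p_i$ for each pair. The attributes $X_i$ are independent, and
$X_i$ equals $u_i$ with probability $p_i$ and $v_i$ otherwise. The output is
an optimal price for $V=\sum_i X_i$.
\end{definition}

Treating each attribute as an item makes SoAP a special case of Grand Bundle
Pricing, so it is enough to prove hardness for SoAP.

\begin{theorem}\label{thm:main}
SoAP and Grand Bundle Pricing are both $\#P$-hard, even on instances in which
every $p_i$ equals $1/2$ and the optimal price is unique.
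\end{theorem}

\begin{proof}
We show how to compute any $s_k$ with one call to a SoAP oracle. The idea is
that adding wide uniform noise to a random subset sum turns its distribution
function into a density. Raising the price by one then gains about $1$ from
the buyers who stay, while the loss from the buyers who leave is roughly
proportional to the distribution function. Gain and loss therefore balance at
a quantile.

\smallskip
Fix positive integers $a_1,\ldots,a_n$ with sum $A$, and a rank
$k\in\{1,\ldots,2^n\}$. Let $N$ be the least power of two greater than
$2^{n+1}A$, and put
$$q\triangleq k/2^n,\qquad L\triangleq\lceil N/q\rceil .$$
Note that $L\ge N>4A$. Our instance has all probabilities equal to $1/2$, and
its pairs are
$$(L,L);\qquad (1,0),\,(2,0),\,(4,0),\ldots,(N/2,0);\qquad
(a_1,0),\ldots,(a_n,0).$$
It can be written down in polynomial time.\footnote{If the two values in every
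pair should be distinct, merge $(L,L)$ and $(1,0)$ into $(L+1,L)$.} Summing
each of the three groups gives
$$V=L+U+Y,$$
where $U$ is uniform on $\{0,\ldots,N-1\}$ and $Y$, independent of $U$, is the
sum of a uniformly random subset of the $a_i$. We claim that
\begin{equation}\label{eq:claim}
\text{\emph{the unique optimal price is $L+s_k$.}}
\end{equation}

The price $L$ earns $L$, and lower prices earn less. A price of $L+N$ or more
also earns less: a sale requires $U\ge N-A$, which has probability $A/N<1/4$,
and brings in at most $V<3L$. So we need only consider the prices $P=L+t$ with
$t\in\{0,\ldots,N-1\}$.

Let $F(t)\triangleq\Pr[Y\le t]$. For each value of $Y$ that is at most $t$,
exactly one value of $U$ makes $V=P$, and for larger values of $Y$ none does.
Hence $\Pr[V=P]=F(t)/N$, and
\begin{equation}\label{eq:step}
R(P+1)-R(P)\;=\;\Pr[V>P]-P\cdot\Pr[V=P]\;=\;\Pr[V>P]-\frac PN\,F(t).
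\end{equation}
\begin{itemize}
\item If $t\ge s_k$, then $F(t)\ge q$. Since $P\ge N/q$, we have
$\frac PN F(t)\ge 1>\Pr[V>P]$, so~\eqref{eq:step} is negative.

\item If $t<s_k$, then $F(t)\le q-2^{-n}$ and $t+1\le A$. In particular
$P\le N/q+A$, and we have
\begin{align*}
\Pr[V>P]&\ge\Pr[U\ge A]=1-\frac AN,\\
\frac PN\,F(t)&\le\frac{F(t)}{q}+\frac AN\le 1-2^{-n}+\frac AN .
\end{align*}
So~\eqref{eq:step} is at least $2^{-n}-2A/N$, which is positive by the choice
of $N$.
\end{itemize}
Over these prices, revenue thus rises strictly up to $L+s_k$ and falls
strictly afterwards. This proves~\eqref{eq:claim}.

\smallskip
Finally, the number of subsets with sum at most $T$ is the largest $k$ for
which $s_k\le T$. By~\eqref{eq:claim}, binary search finds it with $n$ oracle
calls. Doing the same for $T-1$ and subtracting solves $\#$-SUBSET-SUM.
\end{proof}

\begin{remark}
The reduction uses the oracle only to learn whether the optimal price is at
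most a given integer. This yes-or-no question is therefore $\#P$-hard as well.
\end{remark}

\section{Complexity of a Single Price}

The proof of Theorem~\ref{thm:main} is complete, and we now record a further
consequence of~\eqref{eq:claim}. An instance with two candidate prices reveals
only one bit. Our prices carry many bits, and with some padding one of them
holds the entire count.

\begin{theorem}\label{thm:one}
Every function in $\#P$ can be computed in polynomial time with one call to a
SoAP oracle, on an instance in which every $p_i$ equals $1/2$.
\end{theorem}

\begin{proof}
Let $a_1,\ldots,a_n,T$ be an instance of $\#$-SUBSET-SUM with answer $c$, and
let $A\triangleq\sum_i a_i$. By~\eqref{eq:claim}, it suffices to construct a
list and a rank $k$ such that the $k$-th smallest subset sum of the list
reveals $c$.

First, as in the usual reduction to PARTITION, append $2A-T$ and $A+T$, which
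brings the total to $4A$. A subset with sum $2A$ contains exactly one of the
two new entries. There are $c$ such subsets containing the first, and the
others are their complements. So $2c$ subsets have sum $2A$ and, by
complementation again, $2^{n+1}-c$ subsets have a smaller sum.

Next let $B\triangleq4^n$, multiply all $n+2$ entries by $2B$, and append
$1,2,4,\ldots,B$. Each old subset sum $y$ is replaced by the $2B$ consecutive
sums starting at $2By$. Put $H\triangleq4AB+B-1$. For $0\le j\le B$, the
number of subsets of the final list with sum at most $H+j$ is
$$2B(2^{n+1}-c)+2c(B+j)\;=\;2^{n+2}B+2cj.$$

Take $k\triangleq2^{n+2}B+2B$, obtain $s_k$ for the final list from the
oracle, and let $d\triangleq s_k-H$. If $c=0$, then $d>B$. Otherwise
$d=\lceil B/c\rceil\le B$, and $c^2\le B$ gives
$$(c-1)d\;\le\;(c-1)\left(\frac Bc+1\right)\;<\;B\;\le\;cd,$$
so $c=\lceil B/d\rceil$.
\end{proof}

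\section{Future Work}

The instances of~\cite{DDT12} have only two candidate prices, but they use
exponentially small probabilities. Ours use fair coins, but they have many
candidate prices. It would be interesting to obtain both features from an
equally short reduction.

Our argument also concerns only the best price for the grand bundle, and it
does not compare that price with richer menus. We leave open whether uniform
noise can similarly shorten the hardness proofs for an additive buyer when all
deterministic~\cite{CMPY18} or all randomized~\cite{DDT14,LLW26} mechanisms
are allowed.

\begin{thebibliography}{9}

\bibitem{CMPY18}
Xi Chen, George Matikas, Dimitris Paparas, and Mihalis Yannakakis.
\newblock On the Complexity of Simple and Optimal Deterministic Mechanisms for
an Additive Buyer.
\newblock In {\em the 29th ACM-SIAM Symposium on Discrete Algorithms (SODA)},
2018. arXiv:1702.07032.

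\bibitem{DDT12}
Constantinos Daskalakis, Alan Deckelbaum, and Christos Tzamos.
\newblock Optimal Pricing is Hard.
\newblock In {\em the 8th Workshop on Internet and Network Economics (WINE)},
2012. arXiv:1503.02516.

\bibitem{DDT14}
Constantinos Daskalakis, Alan Deckelbaum, and Christos Tzamos.
\newblock The Complexity of Optimal Mechanism Design.
\newblock In {\em the 25th ACM-SIAM Symposium on Discrete Algorithms (SODA)},
2014. arXiv:1211.1703.

\bibitem{FH09}
Piotr Faliszewski and Lane Hemaspaandra.
\newblock The Complexity of Power-Index Comparison.
\newblock {\em Theoretical Computer Science}, 410(1):101--107, 2009.

\bibitem{HK16}
Christoph Haase and Stefan Kiefer.
\newblock The Complexity of the $K$th Largest Subset Problem and Related
Problems.
\newblock {\em Information Processing Letters}, 116(2):111--115, 2016.
arXiv:1501.06729.

\bibitem{HKMOS09}
Nir Halman, Diego Klabjan, Mohamed Mostagir, Jim Orlin, and David Simchi-Levi.
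\newblock A Fully Polynomial-Time Approximation Scheme for Single-Item
Stochastic Inventory Control with Discrete Demand.
\newblock {\em Mathematics of Operations Research}, 34(3):674--685, 2009.

\bibitem{JK78}
Donald B. Johnson and Samuel D. Kashdan.
\newblock Lower Bounds for Selection in $X+Y$ and Other Multisets.
\newblock {\em Journal of the ACM}, 25(4):556--570, 1978.

\bibitem{LLW26}
Boyu Liu, Zhengyang Liu, and Zihe Wang.
\newblock Optimal Multi-Item Auctions with I.I.D. Values.
\newblock arXiv:2610.11051, 2026.

\bibitem{Myerson}
Roger B. Myerson.
\newblock Optimal Auction Design.
\newblock {\em Mathematics of Operations Research}, 6(1):58--73, 1981.

\end{thebibliography}

\end{document}
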